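# A Polynomial-Time False-Name-Proof Mechanism for Single-Minded Combinatorial Auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a randomized polynomial-time auction for $m$ items and single-minded bidders that is false-name-proof in expectation: no bidder gains by misreporting or by bidding under several names. Its approximation ratio for social welfare is $O(\sqrt m\log m)$. The best published ratio is $(m+1)/2$, and the exponent $1/2$ is optimal for polynomial-time algorithms unless NP $\subseteq$ BPP. When bundles have constant size, the same auction has a polylogarithmic ratio.

The auction consists of a greedy selection, a lottery among the selected bids, and a payment rule under which a false name costs at least what it saves. We also show that payments must be enforceable. If bidders may abandon their false names after the auction, no randomized mechanism has ratio $o(m/\log m)$.

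## 1. Introduction

We study combinatorial auctions in which the seller cannot tell whether two bids come from the same person. There are $m$ indivisible items. Each bidder is single-minded: she wants one particular bundle, and both the bundle and her value for it are private. The seller wishes to choose disjoint bundles of maximum total value, the social welfare.

Single-minded bidders are the basic model of complementary goods, such as the links of a route or the licenses covering a region. When such goods are sold online, a second identity costs no more than a second account. Yokoo, Sakurai and Matsubara (2004) showed that extra identities can be used to manipulate the Vickrey–Clarke–Groves (VCG) mechanism. They also showed that no mechanism immune to this manipulation is always efficient. Immune mechanisms are called *false-name-proof*.

The seller thus loses welfare for two reasons. The first is computational: a polynomial-time algorithm must lose a factor of about $\sqrt m$, and a truthful greedy mechanism loses no more (Lehmann, O'Callaghan and Shoham 2002). The second is strategic: all published false-name-proof mechanisms lose a factor $\Omega(m)$. This leaves open whether false names make the problem polynomially harder to approximate. We show that, for risk-neutral bidders, they do not.

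### 1.1 Challenges in False-Name-Proof Mechanism Design

Suppose that someone bids $1$ for the items $\{a,b\}$. A competitor can bid $2$ for $\{a\}$ and, under another name, $2$ for $\{b\}$. Either of her bids alone displaces the first bidder. Under VCG, and under the greedy mechanism with critical payments, both of her bids therefore win for free. The usual randomized tools do not help, because an extra name is an extra ticket in a random order or a random sample of the bidders.

Several deterministic false-name-proof mechanisms are known. They include the leveled division set protocol (Yokoo, Sakurai and Matsubara 2001), the Set and Minimal Bundle mechanisms (Yokoo 2003), and the item pricing mechanism of Guo and Conitzer (2012). The Set mechanism sells all items as one lot in a second-price auction and has ratio $m$.

The work closest to ours is that of Iwasaki et al. (2010). Their adaptive reserve price mechanism has ratio $(m+1)/2$ for single-minded bidders. They prove this optimal among deterministic symmetric mechanisms that satisfy a condition called independence of irrelevant goods. Under the same assumptions, Guo and Conitzer (2012) prove a lower bound of $m$ when false names can be withdrawn.

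Better guarantees have required changing the problem. VCG is false-name-proof for gross substitutes (Lehmann, Lehmann and Nisan 2006), a class that excludes complementary goods. Alkalay-Houlihan and Vetta (2014) analyze VCG under false names at Nash equilibrium, and Gafni, Lavi and Tennenholtz (2020) do so in a Bayesian model.

Randomization has limits of its own. Pan et al. (2024) show that a symmetric, truthful and false-name-proof auction that always sells a single item must be the second-price auction. They also give a lottery that avoids this conclusion, but its probability of selling is exponentially small in the number of bids.

### 1.2 Results and Techniques

Our main result determines the best exponent attainable in polynomial time. Logarithms are to base $2$.

**Theorem 1.1.** *There is a polynomial-time mechanism for single-minded bidders that is false-name-proof in expectation and has approximation ratio $O(\sqrt m\log m)$. In every realization, losers pay nothing and each winner pays between zero and her bid.*

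For every fixed $\delta>0$, no randomized polynomial-time algorithm has ratio $m^{1/2-\delta}$ unless NP $\subseteq$ BPP, even without incentive constraints (Håstad 1999; Lehmann, O'Callaghan and Shoham 2002).

For small bundles the guarantee is far below $\sqrt m$.

**Theorem 1.2.** *There is an absolute constant $C$ such that the same mechanism has ratio at most $(C\log m/d)^d$ whenever all bundles have at most $d\le\log m$ items. The ratio is thus $O(\log^d m)$ for constant $d$, and $m^{o(1)}$ for $d=o(\log m)$.*

The mechanism selects bids greedily and then serves a selected bid of value $b$ with probability proportional to $b^{p-1}$. Truthful payments for this lottery contain a term proportional to $(p-1)b^p$, which is due even from a bid that faces no competition. Removing a competitor of value $t$ saves an amount proportional to $t^p$. We show that such a removal always requires an additional selected bid of value at least $t$, which we call a *witness*. For $p$ slightly above $2$, the witness costs at least the saving.

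To obtain Theorem 1.2, we also withhold items at random. The witness must then pay even when a missing item makes it useless to its owner. This allows $p$ to be close to $1$, so that low bids are served almost as often as high ones.

Several ingredients are borrowed. Greedy selection and its critical values come from Lehmann, O'Callaghan and Shoham (2002), and the payment formula is that of Myerson (1981). Dobzinski, Nisan and Schapira (2006) combine a price per item with a second-price auction for all items. Bartal, Gonen and Nisan (2003) set a bidder's price scale by the highest competing bid. Goldberg and Hartline (2003) round a scale to a randomly shifted geometric grid.

Our argument needs the witness to pay. The last theorem shows that this need is unavoidable. Up to a logarithmic factor, it extends the bound of Guo and Conitzer to randomized mechanisms, without symmetry or independence of irrelevant goods.

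**Theorem 1.3.** *Every randomized mechanism for single-minded bidders that is false-name-proof with withdrawal has ratio $\Omega(m/\log m)$, whatever its running time.*

### 1.3 Paper Structure

Section 2 fixes the model. Section 3 gives the allocation rule and bounds its welfare, and Section 4 gives the payments. Section 5 proves false-name-proofness. Section 6 treats withdrawal, and Section 7 lists open questions.

## 2. Preliminaries

Let $M$ be a set of $m\ge2$ items. A *bid* is a pair $(S_i,b_i)$ with $\emptyset\ne S_i\subseteq M$ and $b_i>0$, submitted under an identifier $i$. A bidder of *type* $(S,v)$ has value $v$ for any superset of $S$ and value $0$ for other sets. Her utility is her value minus her payment.

A mechanism maps each finite set of bids to a random allocation of disjoint bundles and to payments. We require throughout that payments are nonnegative and that a truthful bidder has nonnegative expected utility.

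**Definition 2.1 (False-name-proof in expectation).** A mechanism is false-name-proof in expectation if the following holds for every type $(S,v)$, every set $B$ of other bids, and every finite set $G$ of bids. The expected utility of submitting only $(S,v)$ is at least the expected utility of submitting $G$, receiving the union of the bundles allocated to $G$, and making all of their payments.

The case $|G|=1$ is truthfulness in expectation. The property is preserved by a random choice among mechanisms that does not depend on the bids. The Set mechanism has the property, since any winning bid pays at least the highest value in $B$.

**Definition 2.2 (Approximation ratio).** Let $\mathrm{OPT}$ be the largest total value of bids with pairwise disjoint bundles. A mechanism has ratio $\alpha$ if its expected welfare under truthful bidding is always at least $\mathrm{OPT}/\alpha$.

We write $y_+=\max\{y,0\}$. We repeatedly use the following consequence of convexity, valid for $p>1$ and $b,y\ge0$:
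$$p\,b^{p-1}y\;\le\;(p-1)b^p+y^p. \tag{1}$$

## 3. Allocation Rule for Single-Minded Bidders

The rule has four parameters: an integer $\gamma\ge1$ and numbers $p\in(1,3]$, $\varepsilon\in(0,1/3]$ and $q\in(0,1]$. They must satisfy
$$(p-1)(1-\varepsilon)\ge q. \tag{2}$$
Put $\Gamma=2^\gamma$, and note that $p\varepsilon\le1$. We choose the parameters in Section 3.3.

> **Algorithm 1: Allocation rule.**
>
> **Data:** A set of bids. **Result:** A feasible allocation.
>
> 1. If there is only one bid, give it its bundle for free and stop.
> 2. Draw $z$ uniformly from $\{0,\dots,\gamma-1\}$. The *grid* is $\{2^z\Gamma^k:k\in\mathbb Z\}$.
> 3. Let the *cap* $R$ be the smallest grid point strictly above the second-highest value.
> 4. Run Algorithm 2 and then Algorithm 3 with cap $R$.

We now describe the two subroutines for a fixed cap.

### 3.1 Greedy Selection

The *reserve* of a nonempty bundle is
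$$\rho(S)=R\cdot\min\{1,|S|/\Gamma\}.$$
The function $\rho$ is monotone and subadditive, and it takes values in $[R/\Gamma,R]$.

> **Algorithm 2: Greedy selection.**
>
> **Data:** A set of bids and a cap $R$. **Result:** Selected bids with disjoint bundles.
>
> 1. *Admit* the bids with $b_i\ge\rho(S_i)$, and discard the others.
> 2. Put each item in the *live set* $L$ independently with probability $q$.
> 3. Scan the admitted bids with $S_i\subseteq L$ by decreasing value, breaking ties by identifier. *Select* a bid if its bundle is disjoint from those already selected.

For a bid $i$ with $S_i\subseteq L$, repeat Step 3 without $i$. The *threshold* $t_i$ is the maximum of $\rho(S_i)$ and the values of the bids selected in this run whose bundles meet $S_i$. It does not depend on $b_i$.

**Lemma 3.1.** *A bid with $S_i\subseteq L$ is selected if $b_i>t_i$, and is not selected if $b_i<t_i$.*

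*Proof.* Inserting $i$ changes no decision made before $i$ is scanned. If $b_i>t_i$, then $i$ is admitted and no previously selected bundle meets $S_i$. If $b_i<t_i$, then either $i$ is discarded or a previously selected bundle meets $S_i$. ∎

### 3.2 The Lottery

Let $V_i$ be the highest value of an admitted bid other than $i$, or $0$ if there is none. All admitted bids count here, so $V_i$ does not depend on $L$. Define
$$\kappa(y)=\frac{\varepsilon\,(R-y)_+}{R^p},\qquad \kappa_i=\kappa(V_i),\qquad h_i=\max\{\rho(S_i),V_i\}.$$
We call $\kappa_i$ the *rate* of bid $i$. Note that $\kappa_i\le\varepsilon R^{1-p}$ and $\rho(S_i)\le t_i\le h_i$.

> **Algorithm 3: Lottery.**
>
> **Data:** The selected bids. **Result:** A feasible allocation.
>
> 1. Call a selected bid $i$ *outright* if $b_i>V_i$ and, in addition, either $b_i\ge R$ or $b_i-h_i\ge\kappa_i(b_i^p-t_i^p)$.
> 2. Set $x_i=1$ for an outright bid, and $x_i=p\kappa_ib_i^{p-1}$ for every other selected bid.
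> 3. Give each selected bid its bundle independently with probability $x_i$.

If $h_i>V_i$, then $t_i=h_i=\rho(S_i)$. Since $p\kappa_iR^{p-1}\le1$, it follows that
$$h_i>V_i\quad\Longrightarrow\quad \kappa_i(y^p-t_i^p)\le y-h_i\quad\text{for all }y\in[t_i,R]. \tag{3}$$

The highest bid can have a better rate than all other bids. The outright sale ensures that it enters the lottery only when this advantage is small.

**Lemma 3.2.** *Let $i$ be selected and not outright. Then $\kappa_i=0$ or $b_i<R$, and hence $x_i\le1$. Moreover, $\kappa_k\ge(1-\varepsilon)\kappa_i$ for every admitted bid $k$.*

*Proof.* If $b_i\le V_i$, then $V_i$ is the highest admitted value. Both claims follow from the definition of $\kappa$.

Suppose that $b_i>V_i$. Since $i$ is not outright, we have $b_i<R$ and $b_i-h_i<\kappa_i(b_i^p-t_i^p)$. By (3), $h_i=V_i$. Therefore
$$b_i-V_i<\kappa_iR^p=\varepsilon(R-V_i),$$
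which gives $\kappa(b_i)\ge(1-\varepsilon)\kappa_i$. As $b_i$ is the highest admitted value, $\kappa_k\ge\kappa(b_i)$ for all $k$. ∎

### 3.3 The Approximation Ratio

Let $V$ be the highest value, and fix an optimal set of bids. We first isolate the caps that preserve most of its value.

**Lemma 3.3.** *Suppose that $\mathrm{OPT}>2V$, and that the grid contains a point $R>2V$ with $Rm/\Gamma\le\mathrm{OPT}/4$. Then the cap is $R$, the admitted optimal bids have total value at least $\frac34\mathrm{OPT}$, and every selected bid has*
$$x_i\ge\frac\varepsilon2\,(b_i/R)^{p-1}.$$

*Proof.* The optimal bundles are disjoint, so their reserves at cap $R$ sum to at most $Rm/\Gamma$. Hence the optimal bids that meet their reserves have total value at least $\frac34\mathrm{OPT}>V$. There are at least two such bids, so the second-highest value lies in $[R/\Gamma,R)$ and the cap is $R$. Finally, $V_i<R/2$ gives $\kappa_i\ge\frac\varepsilon2R^{1-p}$. ∎

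We use the parameter settings below, where $k$ is an integer with $1\le k\le\log m$. Each satisfies (2) with equality.

| Setting | $\gamma$ | $p$ | $\varepsilon$ | $q$ |
|---|---|---|---|---|
| $P_0$ | $\max\{1,\lceil\log(\sqrt m/\log m)\rceil\}$ | $2+\frac1{\gamma+1}$ | $\frac1{\gamma+2}$ | $1$ |
| $P_k$ | $2\lceil\log m\rceil+4$ | $1+\frac k\gamma$ | $\frac13$ | $\frac{2k}{3\gamma}$ |

**Lemma 3.4.** *In setting $P_0$, if $\mathrm{OPT}>16Vm/\Gamma$, then the expected welfare is at least*
$$\frac{3\,\mathrm{OPT}}{16\,\Gamma\gamma(\gamma+2)}.$$

*Proof.* Let $R$ be the power of two in $(2V,4V]$. It lies on the grid with probability $1/\gamma$, and we condition on this event. Since $\Gamma\le m$, the hypotheses of Lemma 3.3 hold.

All items are live. Every admitted optimal bid therefore meets a selected bid of at least its own value, possibly itself. A selected bid $i$ meets at most $|S_i|$ optimal bids. Moreover, $\rho(S_i)\le b_i<R$ implies $|S_i|\le\Gamma b_i/R$. Summing over the selected bids, we obtain
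$$\frac34\mathrm{OPT}\le\sum_i|S_i|\,b_i\le\Gamma\sum_i\frac{b_i^2}{R}.$$
Since $b_i/R\ge1/\Gamma$ and $\Gamma^{p-2}\le2$, Lemma 3.3 gives $x_i\ge\varepsilon b_i/(4R)$. The conditional expected welfare is thus at least $3\varepsilon\,\mathrm{OPT}/(16\Gamma)$. ∎

**Lemma 3.5.** *Suppose that all bundles have at most $d\le\log m$ items and that $\mathrm{OPT}>2V$. In setting $P_d$, the expected welfare is at least*
$$\frac{\mathrm{OPT}}{16d}\Big(\frac d{3\gamma}\Big)^d.$$

*Proof.* The interval $(2V,\ \Gamma V/(2m)]$ contains at least $\gamma-2-\lceil\log m\rceil=\gamma/2$ consecutive powers of two. With probability at least $1/2$, one of them is a grid point $R$. Condition on such a grid. Then $Rm/\Gamma\le V/2<\mathrm{OPT}/4$, so Lemma 3.3 applies.

Each optimal bundle is contained in $L$ with probability at least $q^d$. Every admitted optimal bid with a live bundle meets a selected bid of at least its own value, and each selected bid meets at most $d$ optimal bids. The selected bids therefore have expected total value at least $\frac{3q^d}{4d}\mathrm{OPT}$.

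Each selected bid is served with probability at least $\frac16\Gamma^{-d/\gamma}=2^{-d}/6$. Multiplying the three bounds proves the lemma. ∎

The final mechanism runs Algorithm 1 in setting $P_0$ with probability $1/3$, and in setting $P_k$ with probability $2^{-k}/3$ for each $k$. With the remaining probability, which is at least $1/3$, it runs the Set mechanism and obtains welfare $V$.

By Lemma 3.4, the ratio is at most
$$\max\{48m/\Gamma,\ 16\Gamma\gamma(\gamma+2)\}=O(\sqrt m\log m).$$
For bundles of size at most $d\le\log m$, Lemma 3.5 bounds it by
$$48d\,\Big(\frac{12(\lceil\log m\rceil+2)}{d}\Big)^d.$$
These are the ratios claimed in Theorems 1.1 and 1.2.

## 4. Computing Payments

A bid that is not selected pays nothing. A selected bid has expected payment
$$\pi_i=\begin{cases}h_i&\text{if $i$ is outright,}\\[2pt] \kappa_i\big((p-1)b_i^p+t_i^p\big)&\text{otherwise.}\end{cases}$$
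If $x_i=0$, then $\pi_i=0$. Otherwise we charge $\pi_i/x_i$ when the bid is served, and nothing when it is not.

This charge is at most $b_i$, because $t_i\le b_i$ for a selected bid and $h_i\le b_i$ for an outright bid. Inequality (1) with $y=t_i$, together with $h_i\ge t_i\ge\rho(S_i)$, also gives
$$\pi_i\ge x_i\,\rho(S_i). \tag{4}$$

**Example 4.1.** Return to the example of Section 1.1. For illustration, take $p=2$, neglect reserves, and suppose that all bids enter the lottery at the same rate $\kappa$. The two false names each win with probability $4\kappa$, and together they pay $8\kappa$ in expectation. A single bid of $2$ for $\{a,b\}$ wins both items with probability $4\kappa$ and pays only $5\kappa$.

The next lemma records what a truthful bidder obtains.

**Lemma 4.2.** *Fix $R$, $L$ and the other bids. Let a bidder of type $(S,v)$, with $S\subseteq L$, bid truthfully under the identifier $0$. Put $\bar v=\min\{v,R\}$. Her expected utility $U$ satisfies*
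$$U\ge(v-h_0)_+. \tag{5}$$
*If $\kappa_0>0$, it also satisfies*
$$U\ge\kappa_0(\bar v^p-t_0^p)_++(v-\bar v). \tag{6}$$

*Proof.* If she is not selected, then $v\le t_0\le h_0$ and $U=0$. If she is selected, her utility is $v-h_0$ when outright and $\kappa_0(v^p-t_0^p)\ge0$ otherwise. There are three cases for a selected bid.

- If $v\le V_0$, she enters the lottery and $v-h_0\le0$.
- If $V_0<v<R$, she receives the larger of the two utilities.
- If $v>V_0$ and $v\ge R$, she is outright.

This proves (5), and it proves (6) for $v<R$.

Now let $v\ge R$ and $\kappa_0>0$, so that $t_0\le h_0\le R$. We have $\kappa_0(R^p-t_0^p)\le R-h_0$. This follows from (3) if $h_0>V_0$, and from $\kappa_0R^p=\varepsilon(R-V_0)$ if $h_0=V_0$. Hence (5) implies (6). ∎

For $n$ bids, the mechanism needs at most $n+1$ greedy scans. The only irrational operations are powers whose exponents have denominator $O(\log m)$. For rational bids, all quantities are therefore algebraic numbers of polylogarithmic degree and polynomial bit size. They can be compared exactly in polynomial time, and the coins can be sampled exactly in expected polynomial time. If rational charges are required, each charge can be rounded at random within $[0,b_i]$ without changing its mean.

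## 5. False-Name-Proofness

We first prove the property for a fixed cap and then account for the bidder's influence on the cap.

Fix $R$, a bidder of type $(S,v)$, the other bids $B$, and a set $G$ of bids that she submits instead of the truth. The quantities $V_0,\kappa_0,h_0,t_0$ refer to her truthful bid against $B$. Of these, only $t_0$ depends on $L$. Every $g\in G$ has $V_g\ge V_0$, and hence $\kappa_g\le\kappa_0$.

Call a live set $L$ *useful* if the bundles of the selected bids of $G$ cover $S$. This requires $S\subseteq L$. For a useful $L$, let $H$ be the set of selected bids of $G$ whose bundles meet $S$, and let $c$ be the last of them in the scan.

The following lemma shows that a lowered threshold has a witness, and that the witness survives the loss of an item of $S$.

**Lemma 5.1.** *Let $L$ be useful and $t_c<t_0$. Suppose that $t_0>\rho(S)$ or $t_0\le b_c$. Then there are a bid $f\in G\setminus\{c\}$ with $b_f\ge t_0$ and an item $j\in S$ such that $f$ is selected under both $L$ and $L\setminus\{j\}$.*

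*Proof.* We use two facts about the scan.

(a) Suppose that $f$ is selected and that no bundle selected up to and including $f$ contains $j$. Then $f$ remains selected when $j$ is removed from the live set. Indeed, the only earlier bids that disappear are rejected ones.

(b) Suppose that $t_0>\rho(S)$. Then the scan of $B$ alone selects a bid $e$ of value $t_0$ whose bundle meets $S$. If adding some bids causes $e$ to be rejected, then an added bid is selected before $e$. Indeed, the two scans agree until an added bid is first selected.

First let $|H|\ge2$. Let $f$ be the first selected bid of $G$. It precedes $c$. If $t_0\le b_c$, then $b_f\ge t_0$ at once. Otherwise $t_0>\rho(S)$. The bid $e$ is rejected because selected bids of $G$ cover $S$, so (b) gives $b_f\ge t_0$.

Choose $j\in S\cap S_c$. The only selected bundle containing $j$ is $S_c$, which comes after $f$. Thus (a) applies.

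Now let $H=\{c\}$. Then $S\subseteq S_c$, so $t_0>t_c\ge\rho(S_c)\ge\rho(S)$. Consider the scan of $B\cup(G\setminus\{c\})$. By the definition of $t_c$, every bid of value at least $t_0$ selected in this scan is disjoint from $S_c$. In particular, $e$ is rejected. By (b), this scan selects some $f\in G\setminus\{c\}$ with $b_f\ge t_0$.

All bundles selected up to and including $f$ are disjoint from $S_c$. Inserting $c$ therefore changes no decision on another bid up to $f$: each selected bid stays selected, and each rejected bid keeps the bid that blocked it. So $f$ is selected under $L$ when all of $G$ is present.

Finally, choose any $j\in S$. Removing $j$ eliminates $c$, and (a), applied to the scan without $c$, shows that $f$ is still selected. ∎

**Lemma 5.2.** *For a fixed cap, Algorithms 2 and 3 with the payments of Section 4 are false-name-proof in expectation.*

*Proof.* Conditional on $L$, let $U(L)\ge0$ be the truthful expected utility and let $Y(L)$ be the expected utility of submitting $G$. If $L$ is not useful, then $Y(L)$ is minus the expected payment of $G$, so $Y(L)\le U(L)$.

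Let $L$ be useful, and let $x$ be the probability that the bidder receives all of $S$. Selected bundles are disjoint, so she needs every bid in $H$ to be served. Hence $x\le x_g$ for all $g\in H$. By (4) and the monotonicity and subadditivity of $\rho$,
$$\sum_{g\in H}\pi_g\ge x\,\rho(S). \tag{7}$$

*Case 1: $c$ is outright.* Then $\pi_c\ge V_c\ge V_0$. Together with (7), this shows that the total payment is at least $xh_0$. By (5), $Y(L)\le x(v-h_0)\le U(L)$.

In the remaining cases $c$ is not outright. If $\kappa_c=0$, then $x=0$ and $Y(L)\le0$. So assume $\kappa_0\ge\kappa_c>0$. Then $V_0<R$, and $b_c<R$ by Lemma 3.2.

*Case 2: $t_0=\rho(S)>b_c$.* By (7), $Y(L)\le x(v-t_0)$, which is nonpositive if $v\le t_0$. If $v>t_0$, we use $x\le x_c\le p\kappa_0t_0^{p-1}$, followed by (1) and (6):
$$Y(L)\le p\kappa_0t_0^{p-1}(\bar v-t_0)+(v-\bar v)\le\kappa_0(\bar v^p-t_0^p)+(v-\bar v)\le U(L).$$

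*Case 3: $t_0>\rho(S)$ or $t_0\le b_c$.* By (1) and (6),
$$\begin{aligned}
xv-\pi_c&\le x_c\bar v-\pi_c+(v-\bar v)\\
&\le\kappa_c(\bar v^p-t_c^p)+(v-\bar v)\\
&\le U(L)+\kappa_c(t_0^p-t_c^p).
\end{aligned}\tag{8}$$
If $t_c\ge t_0$, we again have $Y(L)\le U(L)$.

Otherwise, call $L$ *exceptional* and put $D=\kappa_ct_0^p$. Take $f$ and $j$ from Lemma 5.1, and let $L'=L\setminus\{j\}$. We claim that $f$ pays at least $qD$ under both $L$ and $L'$. Recall that rates do not depend on the live set.

- If $f$ is not outright, Lemma 3.2 applied to $c$ and condition (2) give
$$\pi_f\ge(p-1)\kappa_fb_f^p\ge(p-1)(1-\varepsilon)\kappa_ct_0^p\ge qD.$$
- If $f$ is outright, then $\pi_f\ge V_f\ge\max\{V_0,b_c\}$. In Case 3 we have $t_0\le\max\{V_0,b_c\}<R$. Since $\kappa_c\le R^{1-p}$, it follows that $\pi_f\ge t_0\ge D$.

The set $L'$ is not useful, because it misses an item of $S$. The claim and (8) thus give
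$$Y(L)-U(L)\le(1-q)D,\qquad Y(L')-U(L')\le-qD.$$
As $\Pr[L']=\frac{1-q}{q}\Pr[L]$, the sets $L$ and $L'$ together contribute at most zero to $\mathbb E[Y-U]$.

The pairs $\{L,L'\}$ are disjoint, since exceptional sets contain $S$ and $L=L'\cup S$. Every live set outside these pairs has $Y\le U$. Therefore $\mathbb E[Y]\le\mathbb E[U]$. ∎

It remains to show that moving the cap does not pay.

**Lemma 5.3.** *For every grid, Algorithm 1 with the payments of Section 4 is false-name-proof in expectation.*

*Proof.* If $B$ is empty, the truthful bidder receives her bundle for free. Otherwise, let $R_0$ be the smallest grid point strictly above the highest value in $B$. That value lies in $[R_0/\Gamma,R_0)$. Let $R$ be the cap when the bidder submits a nonempty set $G$.

Suppose that $R<R_0$. Then the highest bid of $B$ is the only bid of value at least $R$, and it is admitted. No bid of $G$ is outright, and all of them have rate zero. The bidder's utility is zero.

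A truthful bid always produces $R\le R_0$. If it produces $R<R_0$, then $v<R\le R_0/\Gamma$, so the bid would be discarded at cap $R_0$. In either case, the truthful utility equals the truthful utility at the fixed cap $R_0$. Deviations with $R<R_0$ are therefore unprofitable, and so are those with $R=R_0$, by Lemma 5.2.

Suppose finally that $R>R_0$. Then every reserve is at least $R/\Gamma\ge R_0$. By (4), the utility conditional on $L$ is at most $(v-R_0)_+$ if $S\subseteq L$, and at most zero otherwise. At cap $R_0$ we have $h_0\le R_0$, so by (5) the truthful bid obtains at least as much. ∎

The final mechanism is a bid-independent mixture of these auctions and the Set mechanism. Theorems 1.1 and 1.2 follow.

## 6. When Bids Can Be Withdrawn

Guo and Conitzer (2012) allow a bidder to abandon some of her names after the auction. An abandoned bid receives nothing and pays nothing. A mechanism is *false-name-proof with withdrawal* if a single truthful bid maximizes expected utility even with this option.

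Let $U(\tau\mid B)$ be the truthful expected utility of type $\tau$ against the bids $B$. A bidder can bid truthfully, add any bids $G$, and then abandon all of $G$. Such a mechanism therefore satisfies
$$U(\tau\mid B\cup G)\le U(\tau\mid B). \tag{9}$$

We also use the Gilbert–Varshamov bound (Varshamov 1957). For every $s$, there is a binary linear code of length $s$ with minimum distance at least $s/4$ and at least $2^{(1-H_2(1/4))s}\ge2^{s/6}$ words. Here $H_2$ is the binary entropy function.

*Proof of Theorem 1.3.* Let $s=6\lceil\log m\rceil$, and take such a code with $N\ge m$ words. Let $r=\lfloor m/s\rfloor-1$, which is positive for large $m$. Choose disjoint ordered blocks $K,J_1,\dots,J_r$ of $s$ items each, uniformly at random.

For a word $w$, form the bundle $T_i(w)$ as follows. In each position $\ell$, take the $\ell$-th item of $K$ if $w_\ell=1$, and the $\ell$-th item of $J_i$ otherwise. Thus $T_i(0)=J_i$.

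For each $i$, the instance contains the bid $(J_i,1)$ and the set of bids
$$B_i=\{(T_i(w),2):w\ne0\}.$$
Identifiers are assigned to the bids in uniformly random order. Clearly $\mathrm{OPT}\ge r$. Each bid of value $2$ needs at least a quarter of $K$, so these bids contribute at most $8$ to the welfare.

Let $y_i$ be the probability that the bid $(J_i,1)$ receives its bundle in a given instance. Its expected payment is at most $y_i$. A bidder of type $(J_i,2)$ could submit this bid and obtain utility at least $y_i$. Truthfulness and (9) give
$$y_i\le U\big((J_i,2)\mid\text{all other bids}\big)\le U\big((J_i,2)\mid B_i\big).$$

The right-hand side is the utility of one bidder in the auction consisting of all $N$ bids $(T_i(w),2)$. Their bundles have size $s$ and lie within $2s$ items, so at most two can be served. Their utilities therefore sum to at most $4$.

Adding a fixed word to all words permutes the code. It corresponds to exchanging the items of $K$ and $J_i$ in certain positions and permuting the identifiers. These operations preserve the distribution of our random choices. Hence all $N$ bidders have the same expected utility, and $\mathbb E[y_i]\le4/N$.

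The expected welfare is thus at most $8+4r/N\le12$. Some instance has ratio at least $r/12=\Omega(m/\log m)$. ∎

## 7. Conclusion

We considered single-minded combinatorial auctions in which identities are free. For risk-neutral bidders, a false-name-proof mechanism attains the ratio $m^{1/2+o(1)}$ of the best polynomial-time algorithms, and a polylogarithmic ratio for bundles of constant size. The nearly linear loss returns as soon as false names can avoid paying.

Three questions remain. The first is whether the factor $\log m$ in Theorem 1.1 can be removed. The second is whether the exponential dependence on $d$ in Theorem 1.2 is necessary. The third concerns bidders who want one of several bundles, to whom our proof does not apply: can a false-name-proof mechanism attain ratio $m^{1/2+o(1)}$ for them with polynomially many demand queries?
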